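\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\allowdisplaybreaks[4]

\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\EQ}[1]{\mathbb{E}_{\mathbb Q}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\ep}{\varepsilon}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\DeclareMathOperator{\var}{\mathbb{V}ar}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[A universal discretization bound]{A universal bound for the discretization error of Gaussian suprema and Pickands constants}
\author{Claude}
\date{Autonomous unpublished manuscript}
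\maketitle

{\bf Abstract:} We prove that, for every Gaussian field with stationary increments, the error made by replacing a supremum with the maximum over a grid is controlled by the expected supremum over a \emph{single cell} of the grid. The constant is universal: it depends neither on the covariance, nor on the dimension, nor on the number of cells. The error has Gaussian tails on this scale, and a corresponding bound holds for the probability that the grid misses an exceedance, at every level. It follows that all generalized Pickands constants satisfy $\HH^\delta\le\HH\le e^{K\omega(\delta)}\HH^\delta$, where $\omega(\delta)$ is the expected supremum over a cube of side $\delta$. We give matching lower bounds for fields with a power or logarithmic modulus of continuity. In particular $\HH_\alpha-\HH_\alpha^\delta$ has the order $\delta^{\alpha/2}$ predicted by Dieker and Yakir for all $\alpha\in(0,2)$. The main tool is a dimension-free inequality for the difference between the maxima of two arbitrarily coupled Gaussian vectors with the same law.

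\section{Introduction}\label{s:intro}

Let $B_\alpha$, $\alpha\in(0,2]$, be a fractional Brownian motion (fBm), normalized by $\var\{B_\alpha(t)\}=|t|^\alpha$. The Pickands constant and its discrete counterpart are
\[
\HH_\alpha=\lim_{S\to\infty}\frac1S\,\E{\sup_{t\in[0,S]}e^{\sqrt2B_\alpha(t)-t^\alpha}},\qquad
\HH_\alpha^\delta=\lim_{S\to\infty}\frac1S\,\E{\max_{t\in[0,S]\cap\delta\Z}e^{\sqrt2B_\alpha(t)-t^\alpha}}.
\]
They govern the high exceedances of stationary Gaussian processes observed continuously and on a grid \cite{Pickands,Pit96}. Other Gaussian processes with stationary increments lead in the same way to generalized Pickands constants \cite{Deb02,DEH}. Simulation gives access only to the discrete constants, so one needs to know how far they are from the continuous ones.

Dieker and Yakir \cite[Conjecture~1]{DY} conjectured that $\delta^{-\alpha/2}(\HH_\alpha-\HH_\alpha^\delta)$ has a finite positive limit as $\delta\to0$. Bisewski and Jasnovidov \cite{BJ} confirmed this for $\alpha=1$ and refuted it for $\alpha=2$. They also bounded the error by $\CC\delta^{\alpha/2}$ for $\alpha<1$ and by $\CC\delta^{\alpha/2}|\log\delta|^{1/2}$ for $\alpha\in(1,2)$, and they suggested that bounds with logarithmic losses should be available for the related constants of Gaussian extreme value theory.

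Behind this lies a general question: how much of the supremum of a Gaussian field is lost by looking only at a grid? The available approaches have the following limitations.
\begin{enumerate}
\item[(i)] One can bound the error by the largest oscillation over all cells. This works for any field, but with $n$ cells it typically costs a factor $\sqrt{\log n}$; see \cite[Theorem~2]{BMNZ}. The factor grows as the grid is refined and as the domain is enlarged.
\item[(ii)] One can study the field near its maximizer. This gives precise results for L\'evy processes \cite{AGP,Iva,BI}. For fBm it is a recent development: M\"onch \cite{Monch} constructed the local limit at the maximum for $\alpha<1$, and Hashorva and Novikov \cite{HN} obtained sharp persistence asymptotics for all $\alpha\in(0,2)$. These two works, like \cite{BJ}, use self-similarity and the specific covariance of fBm.
\item[(iii)] One can let the level tend to infinity \cite{Pit96,Pit04,ABL}. This requires regularity of the covariance at the origin, and gives asymptotic statements or constants that depend on the field.
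\end{enumerate}

In this paper we show that none of this structure is needed to remove the logarithm. For every Gaussian field $X$ with stationary increments and all bounded sets $A$ (the grid) and $D$ (the cell),
\begin{equation}\label{eq:intro}
\E{\sup_{A+D}X}\le\E{\sup_AX}+K\,\E{\sup_DX},
\end{equation}
where $K$ is a universal constant. Theorem~\ref{thm:main} strengthens \eqref{eq:intro} to a Gaussian tail bound for the error itself. Theorem~\ref{thm:levels} bounds the probability of a missed exceedance at every level. Theorem~\ref{thm:pickands} bounds the discretization error of all generalized Pickands constants and gives a lower bound, which is of the same order for the fields in Corollary~\ref{cor:rates}.

The proof never looks at the field near its maximizer. We shift the whole grid by a vector $b\in D$ and regard the grid maximum as a random function of $b$. Theorem~\ref{thm:coupling} shows that this function has sub-Gaussian increments in the canonical metric of $X$, however many points the grid has.

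Section~\ref{s:main} contains the statements and a discussion, and Section~\ref{s:proofs} contains the proofs.

\section{Main Results}\label{s:main}

Unless stated otherwise, $\{X(t),t\in\R^d\}$ is a centered Gaussian field with continuous paths and stationary increments, and $\sigma^2(t):=\var\{X(s+t)-X(s)\}$ is its variogram. For a bounded set $D$ containing $0$ put
\[
\omega(D):=\E{\sup_{b\in D}\,(X(b)-X(0))},\qquad \omega(\delta):=\omega([0,\delta]^d).
\]
To avoid trivial cases we assume $\omega(D)>0$. Throughout, $K$ denotes one universal constant.

\begin{theorem}\label{thm:main}
Let $A\subset\R^d$ be nonempty and bounded, let $g:A\to\R$ be bounded, and set
\[
M:=\sup_{a\in A}\,(X(a)+g(a)),\qquad M^*:=\sup_{a\in A,\,b\in D}(X(a+b)+g(a)).
\]
\begin{itemize}
\item[(i)] We have
\[
\E{\exp\left(\frac{(M^*-M)^2}{K^2\omega(D)^2}\right)}\le2 .
\]
In particular, $\E{M^*-M}\le K\omega(D)$.
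\item[(ii)] If $X$ is stationary, then $\E{F(M^*)}\le\E{F(M+K\omega(D))}$ for every nonnegative, nondecreasing and convex function $F$.
\end{itemize}
\end{theorem}

The set $A$ need not be a lattice. The theorem applies to any net of a domain, with $D$ a ball whose radius is the covering radius of the net. It is derived from the next inequality, in which no assumption is made on how the two vectors are correlated with each other.

\begin{theorem}\label{thm:coupling}
Let $(V_a)_{a\in A}$ and $(V'_a)_{a\in A}$ be jointly Gaussian centered vectors with the same law, indexed by a finite set. Let $g:A\to\R$ and
\[
M:=\max_a\,(V_a+g(a)),\qquad M':=\max_a\,(V_a'+g(a)),\qquad \ep^2:=\max_a\var\{V_a-V_a'\}.
\]
Then, for all $\lambda\in\R$ and $u\in[-\infty,\infty)$,
\[
\E{\cosh\big(\lambda(M'\vee u-M\vee u)\big)}-1\le\big(e^{\pi^2\lambda^2\ep^2/8}-1\big)\,\pk{M>u}.
\]
In particular, $\pk{|M'-M|>x}\le2\exp(-2x^2/(\pi^2\ep^2))$ for $x>0$.
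\end{theorem}

The factor $\pk{M>u}$ makes this estimate effective on rare events. It leads to a bound on the \emph{relative} error of exceedance probabilities.

\begin{theorem}\label{thm:levels}
Let $X$ be stationary with unit variance, let $A$ be nonempty and bounded, and let $A\subset T\subset A+D$. Then, for every $u\ge0$,
\[
\pk{\sup_{t\in A}X(t)\le u\ \Big|\ \sup_{t\in T}X(t)>u}\le2K(1+u)\,\omega(D).
\]
\end{theorem}

We turn to Pickands constants. Put $Z(t):=X(t)-X(0)-\sigma^2(t)/2$ and $W(T):=\E{\sup_{t\in T}e^{Z(t)}}$. The set function $W$, a form of the Wills functional \cite{Vitale}, is translation invariant and subadditive, and the limits
\[
\HH:=\lim_{S\to\infty}S^{-d}\,W([0,S]^d),\qquad \HH^\delta:=\lim_{S\to\infty}S^{-d}\,W([0,S]^d\cap\delta\Z^d)
\]
exist and are finite; see \cite{DEH,DHM}. For $X=\sqrt2B_\alpha$ they are $\HH_\alpha$ and $\HH_\alpha^\delta$.

Some roughness is necessary for a lower bound, as the case $\alpha=2$ shows. Let $\rho(r):=\max_{t\in[-r,r]^d}\sigma(t)$. We use the following form of local nondeterminism.
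\begin{itemize}
\item[(N)] There is $c_0\in(0,1]$ such that, for all $r\in(0,1]$ and all finitely supported real families $(c_t)_{t\in r\Z^d}$ with $\sum_tc_t=0$,
\[
\var\Big\{\sum_tc_tX(t)\Big\}\ge c_0^2\,\rho(r)^2\sum_tc_t^2 .
\]
\end{itemize}
For $r\in(0,1]$ define $\beta(r)\ge1$ by
\[
\beta(r)^2:=1+\max\Big\{\frac{i\,\rho(r)}{\rho(2^ir)}:\ i=0,1,2,\ldots,\ \ 2^ir\le1\Big\}.
\]

\begin{theorem}\label{thm:pickands}
\begin{itemize}
\item[(i)] For every $X$ and every $\delta>0$,
\[
\HH^\delta\le\HH\le e^{K\omega(\delta)}\,\HH^\delta .
\]
\item[(ii)] If $\HH>0$ and {\rm(N)} holds, then there is $c>0$ such that, for all $\delta\in(0,1]$,
\[
\log\frac{\HH}{\HH^\delta}\ge c\sum_{k=1}^\infty\frac{\rho(2^{-k}\delta)}{\beta(2^{-k}\delta)} .
\]
\end{itemize}
\end{theorem}

The two bounds match in the following cases. We write $\asymp$ when the ratio of the two sides is bounded away from $0$ and $\infty$.

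\begin{corollary}\label{cor:rates}
Suppose that $\HH>0$ and that $\sigma^2(t)=\int_{\R^d}|e^{i\langle t,\lambda\rangle}-1|^2f(\lambda)\,{\rm d}\lambda$ for some $f\ge0$. The following relations hold for $\delta\in(0,1]$.
\begin{itemize}
\item[(i)] If $f(\lambda)\asymp|\lambda|^{-d-\alpha}$ for large $|\lambda|$, with $\alpha\in(0,2)$, then
\[\HH-\HH^\delta\asymp\omega(\delta)\asymp\delta^{\alpha/2}.\]
\item[(ii)] If $f(\lambda)\asymp|\lambda|^{-d}(\log|\lambda|)^{-1-2\kappa}$ for large $|\lambda|$, with $\kappa>1/2$, then
\[\HH-\HH^\delta\asymp\omega(\delta)\asymp(\log(e/\delta))^{1/2-\kappa}.\]
\end{itemize}
In particular, $\HH_\alpha-\HH_\alpha^\delta\asymp\delta^{\alpha/2}$ for every $\alpha\in(0,2)$.
\end{corollary}

\subsection{Discussion}

\textit{Optimality.} For every field, the choice $A=\{0\}$ in Theorem~\ref{thm:main} gives $\E{M^*-M}=\omega(D)$. So a grid of any size is, up to the constant $K$, no worse than a grid with one point.

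The factor $u\,\omega(D)$ in Theorem~\ref{thm:levels} also has the right order. Take the correlation function $e^{-|t|^\alpha}$ with $\alpha<2$, the domain $T=[0,1]$, and a grid of mesh $\delta u^{-2/\alpha}$ with $\delta\le1$. By the continuous and discrete Pickands theorems \cite{Pit96}, the conditional probability tends to $1-\HH_\alpha^\delta/\HH_\alpha\asymp\delta^{\alpha/2}$ as $u\to\infty$, while $u\,\omega(\delta u^{-2/\alpha})\le\CC\delta^{\alpha/2}$.

Equality of the laws cannot be dropped from Theorem~\ref{thm:coupling}. If $V$ has $n$ independent standard coordinates, $g=0$ and $V'=(1+\ep)V$, then $M'-M$ is of order $\ep\sqrt{\log n}$.

\medskip
\textit{Further consequences.} By self-similarity, Theorem~\ref{thm:main} gives, for all $n\ge1$ and $\alpha\in(0,2]$,
\[
\E{\sup_{t\in[0,1]}B_\alpha(t)-\max_{0\le k\le n}B_\alpha(k/n)}\le Kn^{-\alpha/2}\,\E{\sup_{t\in[0,1]}B_\alpha(t)}.
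\]
This removes, for fBm, the factor $\sqrt{\log n}$ in \cite[Theorem~2]{BMNZ}.

Piterbarg constants, whose discretization is the subject of \cite{BJ2}, are covered as well. For $d=1$ and any nonincreasing function $g$ on $[0,\infty)$, Proposition~\ref{prop:finite}(iv) below and monotone convergence give
\[
\E{\sup_{t\ge0}e^{Z(t)+g(t)}}\le e^{K\omega(\delta)}\,\E{\sup_{t\in[0,\infty)\cap\delta\Z}e^{Z(t)+g(t)}}.
\]

The supremum over $[0,S]^d$ and the maximum over a grid of mesh $\delta_S$ differ by $o((\log S)^{-1/2})$ in $L^2$ whenever $\omega(\delta_S)\sqrt{\log S}\to0$. This extends the dense grid case of Piterbarg's discretization theorem \cite{Pit04} without any mixing or regular variation assumption.

Finally, suppose that $\sigma(t)\le\CC|t|/\ep$, as for a log-correlated field smoothed at scale $\ep$. Then $\omega(\ep)$ is bounded, so the supremum and the maximum over a grid of mesh $\ep$ differ by a quantity with Gaussian tails, uniformly in $\ep$ and in the domain.

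\medskip
\textit{Origin of the method.} The rotation in the proof of Theorem~\ref{thm:coupling}, and the constant $\pi/2$ that it produces, come from the Maurey--Pisier proof of Gaussian concentration \cite{Pisier}. There $V'$ is independent of $V$, which makes the derivative along the rotation conditionally Gaussian. For a general coupling this independence is lost, and Lemma~\ref{lem:packing} replaces it by convexity. That lemma is close in spirit to the change of variables inequalities for monotone shifts in \cite{UZ}. The monotonicity in the level used for Theorem~\ref{thm:levels} is a standard device for bounding the density of a Gaussian maximum; see \cite{CCK}.

\medskip
\textit{What is not proved here.} We obtain the order conjectured in \cite{DY}, but we do not address the existence of the limit. The constant $K$ comes from the majorizing measure theorem, and we do not know whether \eqref{eq:intro} holds with $K=1$. For differentiable fields the upper bounds remain valid but need not be sharp as $\delta\to0$: for instance, $\HH_2-\HH_2^\delta$ has order $\delta^2$ \cite{BJ}.

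\section{Proofs}\label{s:proofs}

We write $\varphi$ and $\Psi$ for the density and the tail of the standard normal law, and $h:=\varphi/\Psi$. Recall that $h(z)\le1+z$ for $z\ge0$. The symbols $c,\CC,\CC_1,\ldots$ denote positive constants which, unlike $K$, may depend on the law of $X$.

\subsection{Proof of Theorem~\ref{thm:coupling}}

Let $x_a$, $a\in A$, be finitely many distinct vectors in $\R^n$, and let $J$ be a skew-symmetric $n\times n$ matrix. Define
\[
m(y):=\max_a\,(\langle x_a,y\rangle+g(a)),\qquad y\in\R^n .
\]
Outside a finite union of hyperplanes the maximum is attained at a single index $a$, and there we put $\xi(y):=\langle Jx_a,y\rangle$. Let $\zeta$ be a standard Gaussian vector in $\R^n$.

\begin{lemma}\label{lem:packing}
Let $r:=\max_a|Jx_a|$. For all $\lambda\in\R$ and $u\in[-\infty,\infty)$,
\[
\E{e^{\lambda\xi(\zeta)}\,\ind\{m(\zeta)>u\}}\le e^{\lambda^2r^2/2}\,\pk{m(\zeta)>u}.
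\]
\end{lemma}

\begin{proof}
Let $\Omega_a$ be the set of $y$ such that $a$ is the unique maximizer and $m(y)>u$. Put $\Omega_a':=\Omega_a-\lambda Jx_a$. Completing the square gives
\[
\E{e^{\lambda\xi(\zeta)}\,\ind\{m(\zeta)>u\}}=\sum_ae^{\lambda^2|Jx_a|^2/2}\,\pk{\zeta\in\Omega_a'}.
\]
It therefore suffices to show that the sets $\Omega_a'$ are pairwise disjoint subsets of $\{m>u\}$.

If $y\in\Omega_a$, then $\langle x_a,Jx_a\rangle=0$ yields
\[
m(y-\lambda Jx_a)\ge\langle x_a,y-\lambda Jx_a\rangle+g(a)=m(y)>u.
\]
Next, suppose that $y-\lambda Jx_a=y'-\lambda Jx_{a'}$ with $y\in\Omega_a$, $y'\in\Omega_{a'}$ and $a\ne a'$. Then
\[
\langle x_a-x_{a'},y-y'\rangle=\lambda\langle x_a-x_{a'},J(x_a-x_{a'})\rangle=0 .
\]
This contradicts $\langle x_a-x_{a'},y\rangle>g(a')-g(a)>\langle x_a-x_{a'},y'\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coupling}]
Write $V_a=\langle x_a,\zeta\rangle$ and $V_a'=\langle x_a',\zeta\rangle$. The families $(x_a)$ and $(x_a')$ have the same Gram matrix, so $x_a'=Ox_a$ for some orthogonal matrix $O$. After adding a coordinate we may assume that $\det O=1$. We may also assume that the $x_a$ are distinct, by keeping among equal vectors one with the largest value of $g$.

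The matrix $O$ is an orthogonal sum of an identity and of planar rotations by angles $\vartheta\in[-\pi,\pi]$. Let $J$ be the corresponding sum of generators, so that $J$ is skew-symmetric and $O=e^J$. Since $|\vartheta|\le\frac\pi2|e^{i\vartheta}-1|$, we have
\[
r=\max_a|Jx_a|\le\frac\pi2\max_a|Ox_a-x_a|=\frac{\pi\ep}2 .
\]

Let $\zeta_\theta:=e^{-\theta J}\zeta$ for $\theta\in[0,1]$. Each $\zeta_\theta$ is standard Gaussian, $M=m(\zeta_0)$ and $M'=m(\zeta_1)$. By Fubini's theorem, almost surely the maximizer at $\zeta_\theta$ is unique for almost every $\theta$. At such $\theta$, the Lipschitz function $\theta\mapsto m(\zeta_\theta)$ has derivative $\xi(\zeta_\theta)$. Hence
\[
M'\vee u-M\vee u=\int_0^1\xi(\zeta_\theta)\,\ind\{m(\zeta_\theta)>u\}\,{\rm d}\theta .
\]
The function $x\mapsto\cosh(\lambda x)-1$ is convex and vanishes at $0$. By Jensen's inequality,
\[
\E{\cosh\big(\lambda(M'\vee u-M\vee u)\big)}-1\le\E{\big(\cosh(\lambda\xi(\zeta))-1\big)\ind\{m(\zeta)>u\}}.
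\]
Lemma~\ref{lem:packing}, applied with $\lambda$ and $-\lambda$, gives the first claim. For the second, take $u=-\infty$, use Markov's inequality with $\cosh(\lambda x)\ge e^{\lambda x}/2$, and optimize over $\lambda$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:pickands}(i)}

We use the following consequence of the generic chaining tail bound \cite[Theorem~8.5.5]{Ver} and of Talagrand's majorizing measure theorem \cite{Tal}, \cite[Theorem~8.6.1]{Ver}. The diameter term of the tail bound is absorbed because the diameter of $D$ in the metric $\mathsf d$ below is at most $\sqrt{2\pi}\,\E{\max_bY_b}$. The lemma fixes the constant $K$.

\begin{lemma}[Talagrand]\label{lem:chaining}
There is a universal constant $K$ with the following property. Let $(Y_b)_{b\in D}$ be a finite centered Gaussian vector and $\mathsf d(b,b')^2:=\var\{Y_b-Y_{b'}\}$. Let $(N_b)_{b\in D}$ be random variables, on any probability space, such that
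\[
\pk{|N_b-N_{b'}|>\tfrac\pi2\,x\,\mathsf d(b,b')}\le2e^{-x^2/2},\qquad x>0,\quad b,b'\in D .
\]
Then $\E{\exp\big(\max_{b,b'}(N_b-N_{b'})^2/(K\omega)^2\big)}\le2$ for every positive $\omega\ge\E{\max_bY_b}$.
\end{lemma}

We first work with finite sets. No continuity is needed there, which will allow us to add white noise to the field in Section~\ref{s:lower}.

\begin{proposition}\label{prop:finite}
Let $X$ be a centered Gaussian field with stationary increments on an abelian group. Let $A$ and $D\ni0$ be finite, let $g:A\to\R$, and let $\omega\ge\omega(D)$ be positive. Define $M$ and $M^*$ as in Theorem~\ref{thm:main}.
\begin{itemize}
\item[(i)] If $X$ is stationary, $u\in[-\infty,\infty)$, and $E$ is an event of positive probability with $\pk{E}\ge\pk{M>u}$, then
\[
\E{\exp\left(\frac{(M^*\vee u-M\vee u)^2}{K^2\omega^2}\right)\ \Big|\ E}\le2 .
\]
\item[(ii)] If $X$ is stationary, then $\E{F(M^*)}\le\E{F(M+K\omega)}$ for every nonnegative, nondecreasing and convex $F$.
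\item[(iii)] In general, $\E{\exp\big((M^*-M)^2/(K\omega)^2\big)}\le2$.
\item[(iv)] In general, $\E{\max_{a\in A,b\in D}e^{Z(a+b)+g(a)}}\le e^{K\omega}\,\E{\max_{a\in A}e^{Z(a)+g(a)}}$.
\end{itemize}
\end{proposition}

\begin{proof}[Proofs of Theorem~\ref{thm:main} and Theorem~\ref{thm:pickands}(i)]
Choose increasing finite sets $A_n\subset A$ and $0\in D_n\subset D$ such that $\bigcup_nD_n$ is dense in $D$ and the graph of $g$ over $\bigcup_nA_n$ is dense in the graph of $g$. By continuity of $X$, the corresponding maxima increase to $M$ and $M^*$. Apply Proposition~\ref{prop:finite} to $A_n$ and $D_n$ with $\omega=\omega(D)$. Theorem~\ref{thm:main}(i) follows from part (iii) and Fatou's lemma, together with Jensen's inequality for the bound on the mean. Theorem~\ref{thm:main}(ii) follows from part (ii) and monotone convergence.

In the same way, part (iv) with $g=0$ gives
\begin{equation}\label{eq:wills}
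W(A+D)\le e^{K\omega(D)}\,W(A).
\end{equation}
Let $S$ be a multiple of $\delta$, $A=[0,S)^d\cap\delta\Z^d$ and $D=[0,\delta]^d$, so that $A+D=[0,S]^d$. Dividing \eqref{eq:wills} by $S^d$ and letting $S\to\infty$, we obtain $\HH\le e^{K\omega(\delta)}\HH^\delta$. The inequality $\HH^\delta\le\HH$ is clear.
\end{proof}

Before proving Proposition~\ref{prop:finite} we record a standard identity. For a finite centered Gaussian vector $(V_t)$, an index $t_0$ and constants $g_t$, the change of measure with density $\exp(V_{t_0}-\frac12\var V_{t_0})$ gives
\begin{equation}\label{eq:tilt}
\E{\max_te^{V_t-\frac12\var V_t+g_t}}=\E{\max_te^{V_t-V_{t_0}-\frac12\var\{V_t-V_{t_0}\}+g_t}}.
\end{equation}
Thus the left-hand side depends on $V$ only through the numbers $\var\{V_t-V_{t'}\}$, and it depends on them continuously.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
(i) For $b\in D$ let
\[
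N_b:=u\vee\max_{a\in A}\,(X(a+b)+g(a)).
\]
By stationarity, the vectors $(X(a+b))_{a\in A}$ all have the same law. Moreover, $\var\{X(a+b)-X(a+b')\}=\sigma^2(b-b')$ for every $a$. Since $\cosh-1\ge0$, Theorem~\ref{thm:coupling} gives
\[
\E{\cosh(\lambda(N_b-N_{b'}))-1\mid E}\le\frac{\pk{M>u}}{\pk{E}}\big(e^{\pi^2\lambda^2\sigma^2(b-b')/8}-1\big).
\]
The ratio is at most one. By Markov's inequality, the hypothesis of Lemma~\ref{lem:chaining} holds under $\pk{\,\cdot\mid E}$ with $Y_b=X(b)$. The claim follows because $M^*\vee u-M\vee u=\max_bN_b-N_0$.

(ii) We may assume that $\var\{X(0)\}>0$, so that $M$ has no atoms. By monotone convergence it is enough to treat $F(x)=(x-v)_+$ with $v\in\R$. Let $E:=\{M^*>v\}$ and $p:=\pk{E}>0$. If $p=1$, then (i) with $u=-\infty$ and Jensen's inequality give
\[
\E{F(M^*)}=\E{M^*}-v\le\E{M}+K\omega-v\le\E{F(M+K\omega)}.
\]
If $p<1$, choose $u\in\R$ with $\pk{M>u}=p$. Then (i) gives $\E{M^*\vee u-M\vee u\mid E}\le K\omega$, and hence
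\begin{align*}
\E{F(M^*)}&\le\E{(M\vee u-v)\,\ind_E}+pK\omega\\
&\le p\,(u-v+K\omega)+\E{(M-u)_+}\\
&=\E{(M+K\omega-v)\,\ind\{M>u\}}\le\E{F(M+K\omega)}.
\end{align*}

(iii) and (iv). By Schoenberg's theorem, for each $\ep>0$ there is a centered stationary Gaussian field $X_\ep$ with covariance $\ep^{-1}\exp(-\ep\sigma^2(t-s)/2)$. Its variogram is at most $\sigma^2$ and converges to $\sigma^2$ as $\ep\to0$. By the Sudakov--Fernique inequality, the number $\omega$ is admissible for $X_\ep$.

Apply (i) to $X_\ep$, with $u=-\infty$ and $E$ the whole space. The difference $M^*-M$ is a continuous function of finitely many increments, and the increments of $X_\ep$ converge in law to those of $X$. So (iii) follows from Fatou's lemma.

Finally, apply (ii) to $X_\ep$ with $F(x)=e^{x-1/(2\ep)}$. Since $X_\ep$ has variance $1/\ep$, identity \eqref{eq:tilt} shows that this is inequality (iv) for $X_\ep$. Now let $\ep\to0$.
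\end{proof}

\subsection{Proof of Theorem~\ref{thm:levels}}

Put $\omega:=\omega(D)$, $M:=\sup_AX$ and $M^*:=\sup_{A+D}X$. We may assume that $2K(1+u)\omega\le1$. Since $\sup_TX\le M^*$, it suffices to prove that
\begin{equation}\label{eq:levels}
\pk{M>u}\ge\big(1-2K(1+u)\omega\big)\,\pk{M^*>u}.
\end{equation}
Both probabilities are increasing limits along finite subsets, so we may take $A$ and $D$ finite. We identify points of $A+D$ at which the values of $X$ coincide almost surely. The maximizer of $X$ on $A+D$ is then almost surely unique.

For $t\in A+D$ write $X(s)=r(s,t)X(t)+R_t(s)$, where $r$ is the correlation function and $R_t$ is independent of $X(t)$. On $\{X(t)=z\}$ the difference $X(t)-X(s)$ equals
\[
L_{t,z}(s):=(1-r(s,t))\,z-R_t(s),
\]
which is nondecreasing in $z$. Consequently, for $x>0$, so is
\[
q(z,x):=\sum_{t\in A+D}\pk{L_{t,z}(s)>0\text{ for all }s\in(A+D)\setminus\{t\},\ \ \min_{a\in A}L_{t,z}(a)\ge x}.
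\]
Let $\Delta:=M^*\vee u-M\vee u$. For $x>0$ we have $\{\Delta\ge x\}=\{M^*\ge u+x,\ M^*-M\ge x\}$. Decomposing according to the maximizer and its value, we get
\[
\pk{\Delta\ge x}=\int_{u+x}^\infty\varphi(z)\,q(z,x)\,{\rm d}z\ge\Psi(u+x)\,q(u+x,x).
\]
The same decomposition gives
\begin{align*}
\pk{M\le u<M^*}&=\int_0^\infty\varphi(u+x)\,q(u+x,x)\,{\rm d}x\\
&\le\int_0^\infty h(u+x)\,\pk{\Delta\ge x}\,{\rm d}x\le\E{(1+u)\Delta+\tfrac12\Delta^2}.
\end{align*}
The variable $\Delta$ vanishes outside $E:=\{M^*>u\}$. By Proposition~\ref{prop:finite}(i) and Jensen's inequality, $\E{\Delta\mid E}\le K\omega$ and $\E{\Delta^2\mid E}\le K^2\omega^2\le K\omega$. Therefore $\pk{M\le u<M^*}\le2K(1+u)\omega\,\pk{E}$, which is \eqref{eq:levels}.\qed

\subsection{Proof of Theorem~\ref{thm:pickands}(ii)}\label{s:lower}

Condition (N) says that on each grid the field contains a white noise component. We use the upper bound to show that $W$ is not very sensitive to the size of this component. This forces a gap between the two largest values on the grid, and the gap is lost when the grid is coarsened.

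The function $\rho$ is nondecreasing, and $\rho(2r)\le2\rho(r)$ because $\sigma$ is subadditive. Since $\HH>0$, the field is not constant, so $\rho(r)>0$ for all $r>0$. Write $\delta=2^{-n}r_0$ with $r_0\in(1/2,1]$ and $n\ge0$ an integer. Let $S$ be a large multiple of $r_0$, and for $k\ge0$ put
\[
r_k:=2^{-k}r_0,\qquad A_k:=[0,S)^d\cap r_k\Z^d,\qquad\rho_k:=\rho(r_k),\qquad s_k:=c_0\rho_k,
\]
\[
\beta_k^2:=\beta(r_k)^2=1+\max_{0\le j\le k}(k-j)\frac{\rho_k}{\rho_j}.
\]
All constants below are independent of $\delta$, $k$ and $S$.

Let $(\eta_t)$ be standard normal variables, independent of each other and of everything else. For $v\ge0$, let $w_k(v)$ be the value of $\log W(A_k)$ for the field $X+\sqrt v\,\eta$ on the group $r_k\Z^d$. By (N), the covariance matrix of $X$ on $A_k$ minus $s_k^2I$ is nonnegative definite on vectors with zero sum. Hence there is a centered Gaussian vector $(V_t)_{t\in A_k}$ with $\var\{V_t-V_{t'}\}=\sigma^2(t-t')-2s_k^2$ for $t\ne t'$. Put $U_t:=V_t-\frac12\var V_t$ and
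\[
\ell_k(s):=\log\E{\max_{t\in A_k}e^{U_t+s\eta_t}},\qquad G_k:=\ell_k(2s_k)-\ell_k(s_k).
\]
The function $\ell_k$ is even and convex, so $G_k\ge0$. By \eqref{eq:tilt},
\begin{equation}\label{eq:w}
w_k(v)=\ell_k\Big(\sqrt{s_k^2+v}\Big)-\frac{s_k^2+v}2 .
\end{equation}

\begin{lemma}\label{lem:sensitivity}
There is $\CC>0$ such that $G_k\le\CC\rho_k\beta_k$ for all $k\ge0$ and all large $S$.
\end{lemma}

\begin{lemma}\label{lem:gap}
There is $c>0$ such that $w_k(0)-w_{k-1}(0)\ge c\,s_k/(1+G_k/s_k)$ for all $k\ge1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:pickands}(ii)]
Since $\beta_k\ge1$, the two lemmas give $w_k(0)-w_{k-1}(0)\ge c\rho_k/\beta_k$ with a new constant $c$. Sum over $n<k\le N$ and let $S\to\infty$. The discrete constants are positive by part (i), and we obtain
\[
\log\frac{\HH}{\HH^\delta}\ge\log\frac{\HH^{r_N}}{\HH^\delta}\ge c\sum_{k=n+1}^N\frac{\rho_k}{\beta_k}.
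\]
It remains to let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sensitivity}]
By \eqref{eq:w},
\begin{equation}\label{eq:G}
G_k=w_k(3s_k^2)-w_k(0)+\tfrac32s_k^2 .
\end{equation}
We start with $k=0$. Bounding the maximum by the sum gives $w_0(v)\le\log|A_0|\le d\log(2S)$. By \eqref{eq:wills}, $w_0(0)\ge\log(\HH S^d/2)-K\omega(1)$ for large $S$. Since $\rho(1/2)\le\rho_0\le\rho(1)$, it follows that $G_0\le\CC_0\rho_0$.

Next, let $0\le j<k$ and $v:=3s_k^2$. We have $A_k=A_j+D$ for the set $D:=[0,r_j)^d\cap r_k\Z^d$, which has $2^{d(k-j)}$ points. On $D$, the increments of $X+\sqrt v\,\eta$ from the origin have variance at most $\rho_j^2+2v\le7\rho_j^2$. Their expected maximum is therefore at most $\rho_j\sqrt{14d(k-j)\log2}$, and Proposition~\ref{prop:finite}(iv) yields
\[
w_k(v)\le w_j(v)+\CC_1\rho_j\sqrt{k-j}.
\]
Also $w_k(0)\ge w_j(0)$. As $\sqrt{s_j^2+v}\in[s_j,2s_j]$, identity \eqref{eq:w} and the convexity of $\ell_j$ give
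\[
w_j(v)-w_j(0)+\frac v2=\ell_j\Big(\sqrt{s_j^2+v}\Big)-\ell_j(s_j)\le\frac{\sqrt{s_j^2+v}-s_j}{s_j}\,G_j\le\frac v{2s_j^2}\,G_j .
\]
Inserting these three bounds in \eqref{eq:G}, we arrive at
\begin{equation}\label{eq:recursion}
G_k\le\CC_1\rho_j\sqrt{k-j}+\frac32\Big(\frac{\rho_k}{\rho_j}\Big)^2G_j .
\end{equation}

We now prove the lemma by induction on $k$, with $\CC:=2\cdot18^{3/2}\CC_1+3\CC_0$. Given $k\ge1$, let $j<k$ be the largest index with $\rho_j\ge9\rho_k$, and let $j=0$ if there is none. In both cases $\rho_j\le18\rho_k$, and so $k-j\le18\beta_k^2$. The first term in \eqref{eq:recursion} is thus at most $18^{3/2}\CC_1\rho_k\beta_k\le\frac12\CC\rho_k\beta_k$.

If no such index exists, the second term is at most $\frac32\CC_0\rho_k\le\frac12\CC\rho_k\beta_k$. Otherwise we use the inequality $\beta_j^2\le(\rho_j/\rho_k)\beta_k^2$, which is immediate from the definition. With the induction hypothesis, it bounds the second term by
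\[
\frac32\,\CC\,\rho_k\beta_k\Big(\frac{\rho_k}{\rho_j}\Big)^{1/2}\le\frac12\,\CC\,\rho_k\beta_k .
\]
This completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
Put $s:=s_k$ and $Y_t:=U_t+s\eta_t$ for $t\in A_k$. Let $\tau$ be the almost surely unique maximizer of $Y$, let $Y^{(2)}$ be the second largest value, and let $\Gamma:=Y_\tau-Y^{(2)}$. Let $\mathbb Q$ be the probability measure with density proportional to $e^{Y_\tau}$.

By \eqref{eq:tilt}, $W(B)=e^{-s^2/2}\,\E{\max_{t\in B}e^{Y_t}}$ for every nonempty $B\subset A_k$. The set $A_k$ is the disjoint union of $2^d$ translates of $A_{k-1}$. They have the same value of $W$, and only one of them contains $\tau$. Summing over the translates gives
\[
2^d\big(W(A_k)-W(A_{k-1})\big)\ge(2^d-1)\,e^{-s^2/2}\,\E{e^{Y_\tau}-e^{Y^{(2)}}},
\]
and therefore
\begin{equation}\label{eq:gain}
w_k(0)-w_{k-1}(0)\ge1-\frac{W(A_{k-1})}{W(A_k)}\ge\frac12\,\EQ{1-e^{-\Gamma}}.
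\end{equation}

Condition on $\tau$, $U$ and $(\eta_t)_{t\ne\tau}$, and put $z:=(Y^{(2)}-U_\tau)/s-s$. Under $\mathbb Q$, the variable $\eta_\tau-s$ then has the standard normal law conditioned on $(z,\infty)$, and $\Gamma=s(\eta_\tau-s-z)$. This law has mean $h(z)$. Its density is at most $h(z)$ if $z\ge0$, and at most $2\varphi(0)<1$ if $z<0$. So $\Gamma\ge s/(2+2h(z))$ with conditional probability at least $1/2$. Since $s\le\rho(1)$, it follows by Jensen's inequality that
\begin{equation}\label{eq:gap}
\EQ{1-e^{-\Gamma}}\ge c\,s\,\EQ{\frac1{1+h(z)}}\ge\frac{c\,s}{1+\EQ{h(z)}} .
\end{equation}
Finally, differentiation under the expectation and the convexity of $\ell_k$ give
\[
\EQ{h(z)}=\EQ{\eta_\tau}-s=\ell_k'(s)-s\le G_k/s .
\]
Together with \eqref{eq:gain} and \eqref{eq:gap}, this proves the lemma.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:rates}}

Splitting the spectral integral at $|\lambda|=1/r$ shows that, for $r\in(0,1]$,
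\[
\rho(r)\asymp r^{\alpha/2}\ \text{ in case (i)},\qquad\rho(r)\asymp(\log(e/r))^{-\kappa}\ \text{ in case (ii)}.
\]
To check (N), tile $\R^d$ by the cubes $Q_p:=(2\pi/r)(p+[0,1)^d)$, $p\in\Z^d$. If $(c_t)$ is supported on $r\Z^d$ and has zero sum, Parseval's identity on each cube gives
\[
\var\Big\{\sum_tc_tX(t)\Big\}=\int_{\R^d}\Big|\sum_tc_te^{i\langle t,\lambda\rangle}\Big|^2f(\lambda)\,{\rm d}\lambda\ge\Big(\frac{2\pi}r\Big)^d\sum_{p}\inf_{Q_p}f\cdot\sum_tc_t^2 .
\]
In both cases, the terms with $|p|$ larger than a fixed constant make the factor in front of $\sum_tc_t^2$ at least $c\rho(r)^2$. So (N) holds.

In case (i), $\beta$ is bounded, and the first term of the series in Theorem~\ref{thm:pickands}(ii) is at least $c\delta^{\alpha/2}$. Dudley's entropy bound gives $\omega(\delta)\le\CC\delta^{\alpha/2}$.

In case (ii), $\beta(r)^2\le1+\log_2(1/r)$, so the series is at least
\[
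c\sum_{k\ge1}\big(k+\log(e/\delta)\big)^{-\kappa-1/2}\asymp(\log(e/\delta))^{1/2-\kappa}.
\]
The metric entropy of $[0,1]^d$ at radius $\ep$ is at most $\CC\ep^{-1/\kappa}$. Dudley's bound then gives
\[
\omega(\delta)\le\CC\int_0^{\rho(\delta)}\ep^{-1/(2\kappa)}\,{\rm d}\ep\asymp(\log(e/\delta))^{1/2-\kappa}.
\]

In both cases, the two parts of Theorem~\ref{thm:pickands} now show that $\log(\HH/\HH^\delta)$ and $\omega(\delta)$ have the stated order. Since $\log(\HH/\HH^\delta)\le K\omega(1)$, we also have $\HH-\HH^\delta\asymp\log(\HH/\HH^\delta)$. The process $\sqrt2B_\alpha$ with $\alpha<2$ falls under case (i), because its spectral density is a multiple of $|\lambda|^{-1-\alpha}$ and $\HH_\alpha>0$.\qed

\end{document}
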